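# Which knots are determined by a cyclic unbranched cover?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ we list all pairs of knots in $S^3$ whose exteriors have homeomorphic $n$-fold cyclic covers. Apart from an explicit family of torus knots and cables of torus knots, a knot is determined by any one of its finite cyclic unbranched covers. Determination was previously known for prime $n$ and for hyperbolic knots. We also settle a conjecture of Zimmermann on covers of coprime degrees: it is false in general, but true unless certain torus knot exteriors occur as JSJ pieces.

## 1. Introduction

Let $E(K)$ be the exterior of a knot $K\subset S^3$, and let $M_n(K)$ be its $n$-fold cyclic cover. Two knots are *equivalent* if they are isotopic up to mirror image. We say that $M_n(K)$ *determines* $K$ if every knot $K'$ with $M_n(K')\cong M_n(K)$ is equivalent to $K$.

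**Previous results.** The best results known to me are that $M_n(K)$ determines $K$ in the following cases.

* $n=1$ (Gordon–Luecke [GL]).
* $n$ is prime (Zimmermann [Zi, Theorem 1]).
* $K$ is hyperbolic. This follows from the theorem of Boileau, Boyer, Cebanu and Walsh that distinct cyclically commensurable hyperbolic knots have different volumes [BBCW, Theorem 1.7(3)].

Friedl [Fr] gave necessary conditions for two knots to share a cyclic cover with first Betti number one. These results leave open the case of satellite knots and composite $n$.

**New results.** We answer the question for all knots and all degrees, keeping track of orientations. Write $T(p,q)$, with $p\ge2$ and $|q|\ge 2$, for a nontrivial torus knot. Its genus is $(p-1)(|q|-1)/2$. Write $C_{a,b}(J)$, with $a\ge2$ and $\gcd(a,b)=1$, for the cable of a nontrivial knot $J$ in the class $b\mu_J+a\lambda_J$.

**Theorem 1.** *Let $n\ge1$ and let $K,K'$ be non-isotopic unoriented knots. There is an orientation-preserving homeomorphism $M_n(K)\to M_n(K')$ if and only if one of the following holds.*

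1. *$K=T(p,q)$, $K'=T(p,-q)$ and $pq\mid 2n$.*
2. *$K=T(p,q)$ and $K'=T(p',q')$ have the same genus, and $pq$ and $p'q'$ both divide $n$.*
3. *$K=C_{a,b}(T(p,q))$ and $K'=C_{a,-b}(T(p',q'))$, where the two torus knots have the same genus, $pq$ and $p'q'$ both divide $n/\gcd(a,n)$, $ab\mid 2n$, and*
$$\frac{2a}{b}=\frac1{pq}-\frac1{p'q'}.$$

The coincidences (1) and (2) are elementary consequences of periodic monodromy. Family (3) is less evident. For instance, since $\frac{26}{168}=\frac1{12}+\frac1{14}$, the $(13,168)$-cables of $T(3,4)$ and $T(2,7)$ have homeomorphic $1092$-fold covers, by an orientation-reversing map. The main content of the theorem is that the list is complete.

**Corollary 2.**

*(a) A knot that is neither a torus knot nor a cable of a torus knot is determined by $M_n(K)$, for every $n$.*

*(b) If $K$ is not a torus knot, then up to equivalence there is at most one other knot $K'$ with $M_n(K')\cong M_n(K)$ for some $n$.*

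*(c) For given $n$, all knots are determined by their $n$-fold covers if and only if no two inequivalent torus knots satisfy (2). This holds for all prime powers and for all $n<84$. It fails for $n=84$.*

*(d) $M_n(K)$ has an orientation-reversing self-homeomorphism if and only if $K$ is amphichiral or $K=T(p,q)$ with $pq\mid2n$.*

The methods also apply to coprime degrees $m,n$. Following [Zi], we say that $K$ and $K'$ arise by the *abelian construction* if they are the preimages in $S^3$ of knots $\bar K\subset L$ and $\bar K'\subset L'$ in lens spaces, where $\bar K$ generates $\pi_1L\cong\mathbb Z_n$, $\bar K'$ generates $\pi_1L'\cong\mathbb Z_m$, and the exteriors of $\bar K$ and $\bar K'$ are homeomorphic. In that case $M_m(K)\cong M_n(K')$. Zimmermann proved the converse for hyperbolic knots, and for all knots when $m,n$ are distinct primes. He conjectured it for all knots and all coprime $m,n$.

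**Theorem 3.** *Let $\gcd(m,n)=1$ and $M_m(K)\cong M_n(K')$. Then $K$ and $K'$ arise by the abelian construction, except possibly when $E(K)$ and $E(K')$ have JSJ pieces $E(T(p,q))$ and $E(T(p',q'))$, respectively, where the torus knots have the same genus, $pq\mid m$ and $p'q'\mid n$. In particular, the conjecture holds if $m$ or $n$ is a prime power. It fails for $M_{21}(T(3,7))\cong M_{20}(T(4,5))$.*

**Method.** We attach an integer, the *twist*, to a homeomorphism between cyclic covers. For equal degrees, twist zero forces the knots to agree. The central step (Proposition 5.1) shows that, for equal degrees, the twist vanishes if the JSJ piece at the boundary is hyperbolic.

Comparing deck groups on a cusp is an idea from [Zi] and [BBCW]. Passing to a common quotient and applying the theorems of Gordon–Luecke and Mathieu comes from [Zi], and equivariant replacement of JSJ pieces appears in [BP] and [Zi]. We do not try to make the deck groups commute on the whole cover. Instead we combine a divisibility obstruction for covers of different degrees (Proposition 4.2) with a theorem of Gabai.

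## 2. Preliminaries

We work in the smooth category. Homeomorphisms and group actions preserve orientation unless stated otherwise. The *singular set* of an action is the set of points with nontrivial stabiliser.

### Quoted results

**(GL)** [GL] Nontrivial surgery on a nontrivial knot never yields $S^3$. Hence a homeomorphism between exteriors of nontrivial knots preserves the meridian slope.

**(Tw)** [Ma], [KMS] Let $\kappa\cup U$ be a link of two unknots. If $U$ is still unknotted after $1/u$-surgery on $\kappa$, with $u\neq0$, then $\kappa\cup U$ is the trivial link, the Hopf link, or the $(2,\pm4)$ torus link.

**(Ga)** [Ga, Corollary 2.4] Let $Y$ be a compact orientable irreducible 3-manifold bounded by tori. Let $\alpha\in H^1(Y;\mathbb Z)$ vanish on a boundary torus $P$. For all but at most one slope on $P$, the extension of $\alpha$ to the Dehn filling has the same Thurston norm as $\alpha$.

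**(Lin)** [DL], [BBCW, Lemma 3.1] A finite cyclic action on $S^3$ is conjugate to an orthogonal one. Thus a nontrivial element fixes an unknotted circle or nothing. The quotient is a lens space, possibly $S^3$. The image of the singular set consists of none, one or both of the cores of a genus one Heegaard splitting, and the isotropy groups over the two cores have coprime orders.

**(MY)** [MY] Let a finite group act on a compact orientable 3-manifold, freely on the boundary. A compressible boundary torus has a compressing disc $D$ such that each translate of $D$ equals $D$ or is disjoint from it.

Such a disc meets the singular set at most once, transversely. Indeed, an element fixing a point of $D$ stabilises $D$. The stabiliser acts freely on $\partial D$, so it acts on $D$ as a rotation group.

We also use standard facts about compact irreducible manifolds bounded by tori. Simplicial volume is multiplicative under finite covers, does not increase under Dehn filling, and is positive exactly when there is a hyperbolic JSJ piece [Th, Chapter 6], [So]. The Thurston norm is nondegenerate on a hyperbolic manifold and additive under splitting along incompressible tori [EN, Proposition 3.5]. A class of norm zero is dual to a union of spheres, discs, annuli and tori whose boundary curves on each boundary torus are essential and coherently oriented.

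### The twist

If one torus covers another, we identify their real first homology groups by the covering map. Thus, if $\mu,\lambda$ are the meridian and longitude of an oriented knot $K$, then $H_1(\partial M_n(K))$ has basis $n\mu,\lambda$. The classes $\pm\lambda$ are the only primitive ones that vanish in $H_1(M_n(K);\mathbb Q)$.

Let $f:M_m(K)\to M_n(K')$ be a homeomorphism. Exactly one orientation of $K'$, the *matching* one, satisfies $f_*\lambda=\lambda'$. Using this orientation and identifying the boundaries by $f$, we have
$$n\mu'=m\mu+k\lambda$$
for an integer $k$. We call $k$ the **twist** of $f$. It does not depend on the orientation of $K$. Primed symbols will refer to $K'$.

### Roots and branches

The cover $M_n(K)$ is a solid torus exactly when $K$ is trivial. So assume from now on that $K$ and $K'$ are nontrivial. The *root* $X$ of $K$ is the JSJ piece containing $T_0=\partial E(K)$. We recall its structure from [Bu]. We have
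$$E(K)=X\cup E(J_1)\cup\dots\cup E(J_r)$$
with nontrivial knots $J_i$. Write $T_i=\partial E(J_i)$, and let $\mu_i,\lambda_i$ be the meridian and longitude of $J_i$. One of the following holds:

* $X$ is hyperbolic;
* $K$ is a torus knot and $r=0$;
* $K$ is a cable of $J_1$ and $X$ is a cable space;
* $K=J_1\#\cdots\#J_r$ with $r\ge2$ and all $J_i$ prime, and $X$ is the product of a planar surface and a circle.

Filling $T_0$ along $\mu$ and each $T_i$ along $\lambda_i$ gives $S^3$. The cores form a link $K_0\cup U_1\cup\dots\cup U_r$ with longitude slopes $\lambda,\mu_1,\dots,\mu_r$, and $U=\bigcup U_i$ is an unlink. Hence the filling $X(\mu)$ of $T_0$ alone is a connected sum of $r$ solid tori, and

$$\mu_i\text{ is the only slope on }T_i\text{ that is null-homologous in }X(\mu).\tag{2.1}$$

Put $w_i=\operatorname{lk}(K_0,U_i)$. The preimage $W$ of $X$ in $M_n(K)$ is connected. The preimage of $E(J_i)$ consists of $\gcd(w_i,n)$ copies of $M_e(J_i)$, where $e=n/\gcd(w_i,n)$. We call these copies *branches*, and their boundaries the *inner tori* of $W$. Each inner torus has a *longitudinal slope*, the lift of $\lambda_i$, which is determined by the topology of the branch.

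Every Seifert piece of $E(K)$ has a base orbifold of negative Euler characteristic, so its finite covers have unique Seifert fibrations. It follows that the JSJ decomposition of $E(K)$ lifts to that of $M_n(K)$. We therefore always isotope $f$ so that it takes $W$ to $W'$ and branches to branches.

## 3. Seifert fibred roots

A Seifert fibred root $X$ is the mapping torus of a periodic map $\theta$ of a surface $F$, and the Seifert fibres are the orbits of the suspension. The boundary of $F$ consists of longitudes, exactly one of them on $T_0$. The oriented Seifert fibre is a positive multiple of $\mu+c\lambda$ on $T_0$, and of $\mu_i+\gamma\lambda_i$ on $T_i$. With the $J_i$ oriented compatibly with $K$, the standard data are as follows.

| $K$ | $c$ | $\gamma$ | order of $\theta$ | $\chi(F)$ |
|---|---|---|---|---|
| $T(p,q)$ | $1/(pq)$ | – | $p\lvert q\rvert$ | $1-(p-1)(\lvert q\rvert-1)$ |
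| $C_{a,b}(J)$ | $1/(ab)$ | $a/b$ | $a\lvert b\rvert$ | $-(a-1)\lvert b\rvert$ |
| $J_1\#\cdots\#J_r$ | $0$ | $0$ | $1$ | $1-r$ |

For $T(p,q)$, the singular set of $\langle\theta\rangle$ consists of $|q|$ points with stabiliser of order $p$ and $p$ points with stabiliser of order $|q|$. For $C_{a,b}(J)$, it consists of $|b|$ points with stabiliser of order $a$.

**Lemma 3.1.** *Let $f:M_m(K)\to M_n(K')$ have twist $k$, and suppose the roots are Seifert fibred.*

*(a) We have $k=mc-nc'$. If $f$ takes a branch $M_e(J)$ to $M_{e'}(J')$, then the orientations of $J$ and $J'$ match, and the restriction has twist $e\gamma-e'\gamma'$.*

*(b) If $K=T(p,q)$, then $K'$ is a torus knot $T(p',q')$ of the same genus. Either $pq\mid m$ and $p'q'\mid n$, or $K'$ is equivalent to $K$ and $\gcd(pq,m)=\gcd(pq,n)$.*

*(c) If $K=C_{a,b}(J)$, then either $K'=C_{a,\pm b}(J')$ and $\gcd(ab,m)=\gcd(ab,n)$, or $K'$ is composite, $|b|=1$ and $a\mid m$.*

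*Proof.* We may assume that $f$ preserves Seifert fibres on $W$. Comparing fibre directions on the outer boundary gives $m(\mu+c\lambda)=n(\mu'+c'\lambda)$. This proves the formula for $k$ and shows that $f$ preserves the orientation of the fibres. The same comparison on an inner torus gives the rest of (a).

The manifold $W$ is the mapping torus of $\theta^m$, with base orbifold $F/\langle\theta^m\rangle$. The following numbers depend only on the manifold $M_m(K)$:

* the order $\delta$ of $\theta^m$, which is the intersection number of $\lambda$ with a Seifert fibre on $\partial M_m(K)$;
* $\chi(F)$, which is $\delta$ times the Euler characteristic of the base orbifold;
* for $j>1$, the number of points of $F$ whose stabiliser in $\langle\theta^m\rangle$ has order $j$, which is $\delta/j$ times the number of exceptional fibres of order $j$.

(b) There are no branches, so $K'$ is a torus knot, and $\chi(F)$ determines the genus. If $\delta=1$, we have the first alternative. Otherwise one of the coprime numbers $p/\gcd(p,m)$ and $|q|/\gcd(q,m)$, whose product is $\delta$, equals some $j>1$. The third invariant then shows that $\{p,|q|\}$ and $\{p',|q'|\}$ have a common element. Since the genera agree, these sets are equal. Equality of $\delta$ gives equality of the greatest common divisors.

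(c) Multiply the number of inner tori by the largest order of a fibre of $W$. The result is $a$ for $C_{a,b}(J)$, and $r$ for a sum of $r$ prime knots. Comparing this number, then $\chi(F)$, and then $\delta$ gives the claim. ∎

**Lemma 3.2.** *In each of the cases (1)–(3) of Theorem 1, there is a homeomorphism $M_n(K)\to M_n(K')$.*

*Proof.* In case (2), both manifolds are $F\times S^1$.

In cases (1) and (3) we have $\theta^{2n}=1$. So $(x,t)\mapsto(x,-t)$ defines an orientation-reversing self-map of the mapping torus $W$ of $\theta^n$. The root $X'$ is the mirror image of $X$. Composing the two reflections gives an orientation-preserving map $W\to W'$ that preserves Seifert fibres and longitudinal slopes. This settles (1).

In case (3), put $e=n/\gcd(a,n)$. Comparing fibres shows that the map has twist $2ea/b$ on each inner torus. By case (2) and Lemma 3.1(a), there is a homeomorphism $M_e(T(p,q))\to M_e(T(p',q'))$ of twist $e(\frac1{pq}-\frac1{p'q'})$. The two twists are equal, and torus knots are invertible, so the boundary maps can be made to agree. Hence $W\to W'$ extends over all branches. ∎

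## 4. Zero twist and divisible twist

### The symmetry group of a hyperbolic root

Suppose that $X$ is hyperbolic, and identify $M=M_m(K)=M_n(K')$ by $f$. Let $G$ and $G'$ be the deck groups. By Mostow–Prasad rigidity and Waldhausen's isotopy theorem, we may assume that both act on $W$ by isometries of one hyperbolic metric, with the cusps truncated invariantly. Let $A$ be the finite group of isometries of $W$ that they generate. We do not claim that $A$ acts on $M$.

Both deck groups act freely on the flat torus $\partial M$, hence by translations. An isometry is determined by its restriction to a cusp. So $A$ is abelian, and with $\Lambda=H_1(\partial M)$ we have, as groups of translations,
$$G=\langle\mu,\lambda\rangle/\Lambda,\qquad G'=\langle\mu',\lambda\rangle/\Lambda,\qquad A=\langle\mu,\mu',\lambda\rangle/\Lambda.\tag{4.1}$$

Since $G$ and $G'$ act on $M$, the group $A$ permutes the longitudinal slopes of the inner tori. An element preserving an inner torus therefore acts on it by a translation or by a *flip* $x\mapsto -x+v$.

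The group $H=A/G$ is cyclic, being a quotient of $G'$. It acts on $X$, by translations on $T_0$, and it permutes the slopes $\lambda_i$. So the action extends to $(S^3,K_0\cup U)$. We always extend translations over a filling solid torus by the standard action of $S^1\times S^1$, and flips by the standard involution. The same statements hold for $H'=A/G'$.

**Proposition 4.1.** *If $f:M_n(K)\to M_n(K')$ has twist $0$, then $K$ and $K'$, with matching orientations, are isotopic.*

*Proof.* We use induction on the number of JSJ pieces of $E(K)$.

Suppose the roots are Seifert fibred. Then $c=c'$. By Lemma 3.1, the knots are the same torus knot, or are cables with the same $a$ and $b$, or are both composite. Torus knots are invertible, so the first case is done. In the other cases, corresponding branches have equal degrees, and the maps between them have twist $0$. By induction the oriented companions, or the oriented prime summands, agree.

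Suppose the roots are hyperbolic. Since $\mu'=\mu$, (4.1) gives $G=G'$ on $W$. Thus $X=X'$, with the same $\mu$, $\lambda$ and slopes $\lambda_i$. By (2.1) the slopes $\mu_i$ also agree. Orient $J_i'$ so that $(\mu_i',\lambda_i')=(\mu_i,\lambda_i)$. A branch over $T_i$ is then both $M_e(J_i)$ and $M_e(J_i')$, where $e$ is the degree of its boundary over $T_i$, and the identification has twist $0$. By induction the identity of $X$ extends to a homeomorphism $E(K)\to E(K')$. This map preserves $\mu$ and $\lambda$, as required. ∎

**Proposition 4.2.** *If the twist $k$ of $f:M_m(K)\to M_n(K')$ is divisible by both $m$ and $n$, then $k=0$.*

*Proof.* Suppose $k\ne0$.

*Hyperbolic roots.* We have $\mu'\equiv\frac mn\mu$ modulo $\mathbb Z\lambda$. By (4.1), $H$ translates $T_0$ in the direction of $\mu$, so it fixes $K_0$ pointwise.

Suppose $H\neq1$. By (Lin), $K_0$ is unknotted, so $r\ge1$, and $H$ acts freely on $X$. By (MY), $T_1$ has a compressing disc in $X(\mu)$ that meets $K_0$ at most once. This gives an essential disc or annulus in $X$, which is impossible. So $H=1$, and by symmetry $H'=1$.

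Hence $m=n$, $X=X'$, and $\mu'=\mu+u\lambda$ with $u=k/n\neq0$. Both $\mu$ and $\mu'$ fill $E(K_0)$ to give $S^3$, and $U$ is an unlink in both. By (GL), $K_0$ is unknotted, so $r\ge1$. If $r=1$, then (Tw) contradicts the hyperbolicity of $X$.

If $r\ge2$, choose integers $x_i$, not all zero, with $\sum x_iw_i=0$. The nonzero class $\sum x_i\operatorname{lk}(\cdot,U_i)$ vanishes on $T_0$. It has norm zero in $X(\mu)$ and in $X(\mu')$, because these are connected sums of solid tori. By (Ga) it has norm zero in $X$, again a contradiction.

*Seifert fibred roots.* Since $|c|,|c'|\le\frac12$, Lemma 3.1(a) gives
$$\max(m,n)\le|k|\le\tfrac12(m+n).$$
So $m=n$ and $c=-c'=\pm\frac12$. This means $K=C_{2,\pm1}(J)$ and $K'=C_{2,\mp1}(J')$. On a branch, $f$ restricts to a map $M_e(J)\to M_e(J')$ of twist $\pm4e$. If $J$ has hyperbolic root, the first case excludes this. Otherwise Lemma 3.1(a) bounds the absolute value of the twist by $e$, which also excludes it. ∎

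## 5. Hyperbolic roots and equal degrees

**Proposition 5.1.** *If $K$ has hyperbolic root, every homeomorphism $M_n(K)\to M_n(K')$ has twist $0$.*

We first extend (Tw) to Hopf links.

**Lemma 5.2.** *Let $\kappa\cup B$ be a link in which $\kappa$ is unknotted and has nonzero linking number with each component of $B$. Suppose that $B$ is an unknot or a Hopf link, both before and after a $1/u$-surgery on $\kappa$ with $u\ne0$. Then the exterior $Y$ of $\kappa\cup B$ is a graph manifold.*

*Proof.* If $B$ is an unknot, this follows from (Tw). Let $B=B_1\cup B_2$ and $l_j=\operatorname{lk}(\kappa,B_j)$. By (Tw), $|l_j|\in\{1,2\}$. The link is not split, so $Y$ is irreducible.

The class $l_2\operatorname{lk}(\cdot,B_1)-l_1\operatorname{lk}(\cdot,B_2)$ vanishes on the torus around $\kappa$. Two fillings of that torus give $T^2\times I$. By (Ga), the class has norm zero in $Y$.

Take a dual surface as in Section 2. It misses the torus around $\kappa$ and has boundary on the torus around $B_1$. In $T^2\times I$, a component meeting that torus is not a disc. By coherence of orientations, it is not an annulus with both ends there either. So it is an essential annulus joining the two boundary tori, and it is vertical in both copies of $T^2\times I$.

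Cutting along this annulus gives a solid torus $V\supset\kappa$ that remains a solid torus after the surgery. The core of $V$ is a curve on the Heegaard torus of type $(l_1,l_2)/\gcd(l_1,l_2)$. One of these two entries is $\pm1$, so $V$ is the exterior of an unknot $U'$, and $U'$ remains unknotted after the surgery. The winding number of $\kappa$ in $V$ is nonzero. By (Tw), the exterior of $\kappa$ in $V$ is Seifert fibred. The rest of $Y$ is the product of a pair of pants and a circle. ∎

*Proof of Proposition 5.1.* Suppose $k\neq0$, and write $k/n=u/h$ in lowest terms with $h>0$. By Proposition 4.2, $h\ge2$. Put $\bar\lambda=\lambda/h$. Then
$$\mu'=\mu+u\bar\lambda,\qquad \langle\mu,\mu',\lambda\rangle=\langle\mu,\bar\lambda\rangle=\langle\mu',\bar\lambda\rangle.$$
By (4.1), $H$ and $H'$ have order $h$, and each is generated by the translation by $\bar\lambda$.

**Step 1: removing flips.** Suppose $\sigma\in A$ flips an inner torus $\tilde T$, which covers $T_i$. The group $H$ acts trivially on $H_1(E(K_0))=\mathbb Z\mu$, while the image of $\sigma$ acts by $-1$ on $H_1(T_i)$. Hence $w_i=0$. So the stabiliser of $\tilde T$ in $G$ is trivial, and the branch bounded by $\tilde T$ is a copy of $E(J_i)$. The same holds for $K'$. By (GL), the two knots determine the same meridian slope on $\tilde T$.

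The stabiliser of $\tilde T$ in $A$ embeds in $H$, so it is cyclic. It contains a flip, so it is generated by a flip and equals $\langle\sigma\rangle\cong\mathbb Z_2$. Glue a trefoil exterior to $W$ along $\tilde T$, matching meridian and longitude slopes, so that $\sigma$ extends as a strong inversion. Transport this gluing around the $A$-orbit of $\tilde T$, and repeat for every orbit of flipped tori.

We obtain a manifold $\tilde Z\supset W$ with an $A$-action. Both $G$ and $G'$ act freely on it, since they permute the added pieces freely. Put $Z=\tilde Z/G$ and $Z'=\tilde Z/G'$.

The manifold $Z$ is $X$ with trefoil exteriors attached to some of the $T_i$. It is irreducible and has $X$ as a JSJ piece. Each attachment replaces a solid torus summand of $X(\mu)$ by $S^3$. So $Z$ is the exterior of a link $K_*\cup U_*$ in $S^3$, where $U_*$ is a possibly empty unlink. The meridians and longitudes on the remaining boundary tori are unchanged, because the trefoil longitudes were glued to the $\lambda_i$.

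The group $H$ acts on $(S^3,K_*\cup U_*)$. It acts freely on $\partial Z$, as no flips remain, and freely near $K_*$, where it acts by longitudinal translations. The same statements hold for $Z'$ and $H'$.

**Step 2: the common quotient.** Fill the remaining inner tori of $\tilde Z$ along their longitudinal slopes. The action of $A$ extends, and $G$ and $G'$ still act freely. The quotient by $A$ is
$$Q=E(K_*)/H=E(K_*')/H',\qquad H_1(\partial Q)=\langle\mu,\bar\lambda\rangle .$$
Let $B\subset Q$ be the image of the singular set. Each filling core lies in the singular set or is disjoint from it. Let $\bar U\subset Q$ be the image of the cores of the second kind, and let $Y$ be the exterior of $B\cup\bar U$ in $Q$. These definitions are symmetric in $K$ and $K'$.

By (Lin), $Q(\mu)=S^3/H$ is a lens space. Let $\kappa$ be the image of $K_*$. The quotient map from $S^3$ lifts to a surjection onto the universal cover of $Q(\mu)$. Since $K_*$ is connected, so is the preimage of $\kappa$ in that cover. Thus $\kappa$ generates $\pi_1Q(\mu)$.

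The curve $\bar\lambda$ is a parallel of $\kappa$ and is rationally null-homologous in $Q$. So the linking form of $Q(\mu)$ vanishes on the generator $[\kappa]$. This form is nondegenerate, hence $Q(\mu)=S^3$. Similarly $Q(\mu')=S^3$.

By (GL), $\kappa$ is unknotted, and the second sphere is obtained by $1/u$-surgery on it. Since $h\ge2$ and the quotient is simply connected, $B$ is nonempty. By (Lin), it is an unknot or a Hopf link in both spheres.

The monodromy $H_1(S^3\setminus B)\to H$ takes $\kappa$ to a generator. It takes the meridians of $B$ to nontrivial elements, of coprime orders if there are two. Hence $\kappa$ has nonzero linking number with every component of $B$.

Let $Z^0$ be $Z$ with an invariant open neighbourhood of the singular set removed. Then $Z^0$ is an $h$-fold cover of $Y$, and $Z$ is obtained from $Z^0$ by Dehn filling. By the previous paragraph, no singular circle lies in a ball in $Z$. So $Z^0$ is irreducible, and therefore so is $Y$.

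Since $Z$ has positive simplicial volume, so does $Y$. Lemma 5.2 now shows that $\bar U\ne\emptyset$. Choose a component $\bar U_1$ of $\bar U$. After renumbering, it is the image of the core glued to $T_1$, and also of the core glued to $T_1'$, where $T_1$ and $T_1'$ are covered by the same inner torus $\tilde T$ of $W$.

**Step 3: the linking number $w=\operatorname{lk}(\kappa,\bar U_1)$ is zero.** The action is free near the core $U_1$, so $\lambda_1$ maps homeomorphically to a meridian of $\bar U_1$. Let $\ell$ and $\ell'$ be the longitudes of $\bar U_1$ in the two spheres. The change of framing under $1/u$-surgery is
$$\ell'=\ell\pm uw^2\lambda_1 .$$
The curve $\mu_1$ is null-homologous in $Z(\mu)$, so its image is null-homologous in the complement of $\bar U_1$ in the first sphere. Orienting $\bar U_1$ suitably, we get $\mu_1=s\ell$ for an integer $s>0$. Likewise $\mu_1'=s'\ell'$ for an integer $s'$.

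Return to the original manifold $M$. There $\tilde T$ bounds a branch which is both $M_e(J_1)$ and $M_{e'}(J_1')$. The twist $k_1$ of this identification satisfies
$$e's'\ell'=es\ell+k_1\lambda_1 .$$
Thus $e's'=es$ and $k_1=\pm es\,uw^2$. This number is divisible by both $e$ and $e'$. By Proposition 4.2, $k_1=0$, and so $w=0$.

**Step 4: the contradiction.** Let $\alpha=\operatorname{lk}(\cdot,\bar U_1)\in H^1(Y)$. By Step 3 it vanishes on $\partial Q$. Its extension to each of $Y(\mu)$ and $Y(\mu')$ is linking number with $\bar U_1$ in the corresponding sphere.

Apply (MY) to $T_1$ in the unlink exterior $Z(\mu)$. The resulting disc projects to an embedded spanning disc of $\bar U_1$ that misses the rest of $\bar U$ and meets $B$ at most once. So in $Y(\mu)$ the class $\alpha$ is dual to a disc or an annulus, and has norm zero. The same argument applies to $Y(\mu')$. By (Ga), $\alpha$ has norm zero in $Y$.

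Represent $\alpha$ by spheres, discs, annuli and tori as in Section 2. Since $\alpha$ vanishes on the meridians of $B$, any boundary curves around $B$ are meridians. Lift the surface to $Z^0$ and cap it off with meridian discs of the filling solid tori. This gives a class of norm zero on $Z$ that is nonzero on $\lambda_1$. Its restriction to $X$ is a nonzero class of norm zero. This contradicts the hyperbolicity of $X$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Sufficiency is Lemma 3.2. For necessity we first prove the following statement.

$(*)$ *If $f:M_n(K)\to M_n(K')$ has twist $k\neq0$, then either $K,K'$ satisfy (1) or (2), or $K=C_{a,b}(J)$ and $K'=C_{a,-b}(J')$ with $ab\mid2n$.*

By Proposition 5.1 the roots are Seifert fibred, so $k=n(c-c')$ and $c\ne c'$. In particular, the knots are not both composite.

If they are torus knots, Lemma 3.1(b) shows that either (2) holds or they are mirror images. In the latter case $k=2n/(pq)$ is an integer, which is (1).

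Otherwise we may assume $K=C_{a,b}(J)$. If $K'$ is composite, then $|b|=1$ and $a\mid n$ by Lemma 3.1(c). On a branch, $f$ restricts to a map $M_{n/a}(J)\to M_n(J_i')$ of twist $\frac na\cdot\frac ab=\pm n$. This contradicts Proposition 4.2. So $K'=C_{a,-b}(J')$, and $k=2n/(ab)$ is an integer. This proves $(*)$.

Now let $K$ and $K'$ be non-isotopic. By Proposition 4.1 the twist is nonzero, so only the cable case of $(*)$ remains. Put $e=n/\gcd(a,n)$. On a branch, $f$ gives a map $M_e(J)\to M_e(J')$ of twist $2ea/b\neq0$. So $(*)$ applies to $J$ and $J'$, and Lemma 3.1(a) gives
$$2a/b=c(J)-c(J').$$
If $J,J'$ were cables or satisfied (1), then $c(J)=-c(J')=1/d$ for an integer $d$. This would give $b=ad$, contrary to $a\geq2$ and $\gcd(a,b)=1$. So $J,J'$ satisfy (2) in degree $e$, and we are in case (3). ∎

*Proof of Corollary 2.* An orientation-reversing homeomorphism becomes orientation-preserving when $K'$ is replaced by its mirror image. Also, the two torus knots in (3) are inequivalent: otherwise $2a/b$ would be $0$ or $2/(pq)$. Parts (a), (d) and the first assertion of (c) follow.

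For (b), the knot $K$ in (3) determines $a$, $b$ and $T(p,q)$. These determine $p'q'$ and the genus of $T(p',q')$, and hence determine $K'$.

It remains to check the numerical claims in (c). If $n$ is a prime power, no product $pq$ divides it. If $n$ has exactly two prime factors, two inequivalent torus knots as in (2) can exist only if both exponents are at least $2$, since the genus is strictly increasing in each parameter. Every remaining $n<84$ divides a number in the following table. The table lists $(p-1)(q-1)$ for all coprime $2\le p<q$ with $pq\mid n$.

| $n$ | values |
|---|---|
| 42 | 2, 6, 12, 20, 26, 30 |
| 60 | 2, 4, 6, 8, 12, 14, 18, 20, 38, 42, 44 |
| 66 | 2, 10, 20, 32, 42, 50 |
| 70 | 4, 6, 24, 34, 52, 54 |
| 72 | 2, 6, 8, 14, 24, 56 |
| 78 | 2, 12, 24, 38, 50, 60 |

No row has a repetition. For $n=84$, the knots $T(2,7)$ and $T(3,4)$ satisfy (2). ∎

## 7. Proof of Theorem 3

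### The counterexample

The knots $T(3,7)$ and $T(4,5)$ have genus $6$. So $M_{21}(T(3,7))$ and $M_{20}(T(4,5))$ are both $F\times S^1$, where $F$ has genus $6$ and one boundary component.

If the knots arose by the abelian construction, their exteriors would cover a common manifold. That manifold would be Seifert fibred, being finitely covered by a Seifert fibred one. Its base orbifold has boundary and Euler characteristic $\chi<0$, so $\chi\le-\frac16$.

The bases of the two knot exteriors cover this orbifold, with degrees $d$ and $d'$ say. Thus $d\chi=-\frac{11}{21}$ and $d'\chi=-\frac{11}{20}$. Hence $21d=20d'$, so $d\ge20$ and $|\chi|\le\frac{11}{420}<\frac16$. This is a contradiction.

### The positive statement

For trivial knots, take cores of Heegaard solid tori of lens spaces. Otherwise, after taking a mirror image if necessary, let $f:M_m(K)\to M_n(K')$ preserve orientation. Assume that the exceptional pair of JSJ pieces does not occur.

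**Claim.** *There is a homeomorphism $M_m(K)\to M_n(K')$ that agrees with $f$ on the homology of the boundary and under which the deck groups $G$ and $G'$ commute.*

We use induction on the number of JSJ pieces of $E(K)$. The hypotheses pass to branches, because their degrees divide $m$ and $n$.

*First we make the groups commute on $W$.* For hyperbolic roots this was done in Section 4.

For Seifert fibred roots, Lemma 3.1, coprimality and our assumption show that for at least one knot, say $K'$, the order of $\theta'$ is coprime to the covering degree. A regular fibre of $X'$ then maps to a generator of $G'$. So $G'$ is contained in the lifted circle action on $W'$.

After an isotopy, $f$ matches the oriented orbits of the two effective circle actions $\rho,\rho'$, each normalised to have period $1$. Write $\rho(t)x=\rho'(\tau(x,t))x$, with $\tau$ continuous and $\tau(x,0)=0$. The map
$$x\mapsto\rho'\Big(\int_0^1(\tau(x,t)-t)\,dt\Big)x$$
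is isotopic to the identity and conjugates $\rho$ to $\rho'$. So we may assume that the circle actions agree. Since $G$ commutes with this action, it commutes with $G'$.

In either case, $A=G\times G'$ acts freely on $W$, because each element of prime order lies in $G$ or in $G'$.

*Next we compare the branches in one orbit.* Each element of $A$ extends to a homeomorphism of $M_m(K)$, as a product of two deck transformations. The group $H=A/G$ preserves $\mu$ and permutes the slopes $\lambda_i$. By (2.1) it also permutes the slopes $\mu_i$.

Suppose $\eta\in H$ takes $T_i$ to $T_j$. A lift of $\eta$ then gives a map of twist $0$ between branches of equal degree. By Proposition 4.1, $\eta|_{T_i}$ extends to a homeomorphism $E(J_i)\to E(J_j)$. The same holds for $H'=A/G'$.

*Finally we reglue the branches.* Choose one inner torus $\tilde T$ in each $A$-orbit. It bounds a branch $M_e(J)\cong M_{e'}(J')$, and its stabiliser is $S=\mathbb Z_e\times\mathbb Z_{e'}$. By induction there is a connected manifold $R$ with a free $S$-action such that $R/\mathbb Z_e=E(J)$ and $R/\mathbb Z_{e'}=E(J')$, with the same relation between the two boundary bases as on $\tilde T$.

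The actions on $\partial R$ and on $\tilde T$ are then deck groups associated with the same lattices. So we can glue $R$ to $\tilde T$ equivariantly, respecting both bases. Attach $A\times_SR$ to $W$ in this way for each orbit.

The result $M^*$ is connected and has a free $A$-action. The comparison of branches above shows that $M^*/G\cong E(K)$ and $M^*/G'\cong E(K')$, by maps that are the identity on the roots. Thus $M^*$ is both $M_m(K)$ and $M_n(K')$, and the claim follows.

Now $H\cong\mathbb Z_n$ acts freely on $E(K)$. The action extends to $S^3$ with singular set contained in $K$. Since $K$ is knotted, (Lin) shows that the extension is free. Its quotient is a lens space with fundamental group $\mathbb Z_n$, generated by the image $\bar K$ of $K$. In the same way $H'$ gives $\bar K'$. Both knots have exterior $M^*/A$, so $K$ and $K'$ arise by the abelian construction. ∎

## References

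[BBCW] M. Boileau, S. Boyer, R. Cebanu, G. S. Walsh, *Knot commensurability and the Berge conjecture*, Geom. Topol. 16 (2012), 625–664.

[BP] M. Boileau, L. Paoluzzi, *On cyclic branched coverings of prime knots*, J. Topol. 1 (2008), 557–583.

[Bu] R. Budney, *JSJ-decompositions of knot and link complements in $S^3$*, Enseign. Math. 52 (2006), 319–359.

[DL] J. Dinkelbach, B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009), 1129–1173.

[EN] D. Eisenbud, W. Neumann, *Three-dimensional link theory and invariants of plane curve singularities*, Ann. of Math. Studies 110, Princeton, 1985.

[Fr] S. Friedl, *Commensurability of knots and $L^2$-invariants*, arXiv:1204.2430.

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds. II*, J. Differential Geom. 26 (1987), 461–478.

[GL] C. McA. Gordon, J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989), 371–415.

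[KMS] M. Kouno, K. Motegi, T. Shibuya, *Twisting and knot types*, J. Math. Soc. Japan 44 (1992), 199–216.

[Ma] Y. Mathieu, *Unknotting, knotting by twists on disks and property (P) for knots in $S^3$*, in: Knots 90, de Gruyter, 1992, 93–102.

[MY] W. H. Meeks, S.-T. Yau, *The equivariant Dehn's lemma and loop theorem*, Comment. Math. Helv. 56 (1981), 225–239.

[So] T. Soma, *The Gromov invariant of links*, Invent. Math. 64 (1981), 445–454.

[Th] W. P. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1978–1980.

[Zi] B. P. Zimmermann, *On the determination of knots by their cyclic unbranched coverings*, arXiv:math/0703268.
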